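\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Stable Hedgehogs: Exact Regular Solutions\\[1mm]
that Localize Gravity}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct closed-form hedgehog 3-branes that localize gravity for every number $n\geq3$ of transverse dimensions and every value of the bulk cosmological constant. The solutions are analytic at the core and across the horizon. They are supported by a sigma model, with tuned couplings, and by a magnetic $(n-1)$-form built from its fields. We prove a positive energy theorem for these branes. The deformations may be large and time dependent, need have no symmetry, and may have any spin topology. Zero energy is attained only by the hedgehog itself. The same metrics also give smooth cores to all the $n\geq 3$ magnetic solutions of Gherghetta, Roessl and Shaposhnikov, although the stability theorem does not extend to that case.
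\end{abstract}

\section{Introduction}

Gravity on a topological defect can be four-dimensional even when the extra dimensions are infinite, as happens for a domain wall in five dimensions \cite{rs} and a string in six \cite{gs}. Gherghetta, Roessl and Shaposhnikov \cite{grs} studied the case of $n\geq3$ transverse dimensions. They found that a hedgehog magnetic field supports a gravity-localizing throat $AdS_5\times S^{n-1}$ whatever the sign of the bulk cosmological constant $\Lambda_D$. For $\Lambda_D<0$ a global defect does the same \cite{rg,ov}. The solutions of Ref.~\cite{grs} describe the region outside the core, which enters only through its integrated tensions. Flux conservation was proposed as a reason for their stability.

Regular cores have since been studied mainly by numerical methods. Roessl and Shaposhnikov \cite{mono} obtained a 't Hooft--Polyakov core for $n=3$ and both signs of $\Lambda_D$, and left its perturbations open. Global and composite monopoles were treated in Refs.~\cite{cv,bm,bh}. It has also become clear that flux conservation is not enough. For $\Lambda_D>0$ and $n\geq5$ the pure flux throat has unstable shape modes over most of its parameter range, and over all of it for $n=6,8,10$ \cite{bdm,bd}. To our knowledge no regular gravity-localizing hedgehog with $n\geq3$ has been shown to be stable against general perturbations, even at the linear level.

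In this paper we address regularity and stability together. The main result is the following.

\begin{quote}
{\it For every $n\geq3$ and every $\Lambda_D$ there is an explicit field theory with an exact, everywhere regular hedgehog solution that has a finite Planck mass and an $AdS_5\times S^{n-1}$ throat. All spin initial data with the asymptotics of this solution have energy $E\geq0$, also in the presence of extra matter obeying the dominant energy condition. If $E=0$, the data are those of a spacelike slice of the hedgehog.}
\end{quote}

The theories are given in Section 3.2 and the precise asymptotic conditions in Section 5.1. The couplings are tuned so that the solution exists. The magnetic field is composite, as in the Skyrme model, and it shares the support of the throat with scalar gradients. This is how the instability just mentioned is avoided.

We use several known ideas. Identifying the transverse space with the target of a sigma model goes back to Ref.~\cite{op}. The energy is estimated by the spinor method \cite{witten,pt}, which does not require supersymmetry \cite{boucher} and has been applied to domain walls with matrix superpotentials \cite{fake} and to compactifications with parallel spinors \cite{dai}. The twisting of spinors by those of a positively curved target is due to Llarull \cite{llarull}. The closest geometric results extend his theorem to warped and conformally deformed metrics \cite{bbhw,wx}. Those are comparison theorems for Riemannian metrics. Here we need a Lorentzian identity that includes the magnetic term, since this term is what allows $\Lambda_D\geq0$, and we must control an infinite throat.

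\section{Einstein equations with a hedgehog source}

Let $D=n+4$, with signature $(-,+,\dots,+)$. The $n$ scalar fields, collectively denoted by $\Phi$, are an angle $\chi$ and a unit vector $\hat\phi^a$, $a=1,\dots,n$. The action is
\begin{equation}\label{action}
S=M_D^{n+2}\int d^Dx\sqrt{-g}\left[\frac R2-\frac{Z_\chi}2(\partial\chi)^2
-\frac{Z_\theta}2\sin^2\!\chi\,(\partial\hat\phi^a)^2-\frac{Z_F}2|F|^2-V\right],
\end{equation}
where $F$ is an $(n-1)$-form, $|F|^2=F_{M\dots}F^{M\dots}/(n-1)!$, and $Z_\chi,Z_\theta,Z_F,V$ depend on $\chi$. Lengths are measured in units of the throat radius $R_0$, which is arbitrary. The Einstein equations read
\begin{align}
R_{MN}={}&Z_\chi\partial_M\chi\partial_N\chi+Z_\theta\sin^2\!\chi\,\partial_M\hat\phi^a\partial_N\hat\phi^a
+\frac{Z_F}{(n-2)!}F_{M\dots}F_N{}^{\dots}\nonumber\\
&+\frac{2V-(n-2)Z_F|F|^2}{n+2}\,g_{MN}~.\label{einstein}
\end{align}
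We take
\begin{equation}
ds^2=\sigma(\rho)\,\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+\gamma(\rho)\,d\Omega_{n-1}^2~,
\qquad \chi=\chi(\rho)~,\qquad F=m(\chi)\,\varpi~,
\end{equation}
where $\hat\phi$ is the position on $S^{n-1}$ and $\varpi$ is the pull-back by $\hat\phi$ of the unit volume form. With $H=\sigma'/2\sigma$ and $r=\sqrt\gamma$ the Ricci tensor is
\begin{align}
R^\mu_\nu&=-\big[H'+4H^2+(n-1)Hr'/r\big]\delta^\mu_\nu~,\nonumber\\
R^\rho_\rho&=-4(H'+H^2)-(n-1)r''/r~,\label{ricci}\\
R^\theta_\theta&=-r''/r-4Hr'/r+(n-2)(1-r'^2)/r^2~.\nonumber
\end{align}

Fix a constant $\alpha>-1$ and define
\begin{equation}
s=\sin^2\chi~,\qquad w=(1+\alpha s)^{-1/2}~,\qquad \ell=w\cos\chi~.
\end{equation}
We choose $\sigma=\cos^2\chi$, $\gamma=s$ and $\chi'=\ell$, that is
\begin{equation}\label{metric}
ds^2=\cos^2\!\chi\;\eta_{\mu\nu}dx^\mu dx^\nu+\frac{1+\alpha\sin^2\chi}{\cos^2\chi}\,d\chi^2
+\sin^2\!\chi\;d\Omega_{n-1}^2~,\qquad 0\leq\chi<\frac\pi2~.
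\end{equation}
Then $H=-w\sin\chi$, $H'=-w^2\ell^2$, $r'=\ell\cos\chi$ and $r''/r=-\ell^2(2+\alpha\ell^2)$. Using $1+\alpha\ell^2=(1+\alpha)w^2$ in (\ref{ricci}) we find
\begin{align}
R^\mu_\nu&=U\delta^\mu_\nu~,\qquad U=w^2\big[\ell^2+n-1-(n+3)s\big]~,\nonumber\\
R^\rho_\rho&=U+\ell^2w^2\big[n+2+(n-1)\alpha\big]~,\\
R^\theta_\theta&=U+w^2\big[n+2+(n-2)\alpha+\alpha\ell^2\big]~.\nonumber
\end{align}
Write $Z_Fm^2=w^2Q^2s^n$, where $Q$ may for now depend on $s$. On the solution $Z_F|F|^2=w^2Q^2s$, so (\ref{einstein}) holds if
\begin{align}
Z_\chi&=w^2\big[n+2+(n-1)\alpha\big]~,\nonumber\\
Z_\theta&=w^2\big[n+2+(n-2)\alpha+\alpha\ell^2-Q^2s\big]~,\label{couplings}\\
2V&=w^2\Big\{(n+2)\big[\ell^2+n-1-(n+3)s\big]+(n-2)Q^2s\Big\}~.\nonumber
\end{align}
If $F$ contains an independent gauge potential, its equation $d(Z_F{*F})=0$ is satisfied, because $*F$ is a function of $\chi$ times $d^4x\wedge d\chi$. The Bianchi identity then says that the contraction of the scalar field equations with $\partial_M\Phi$ vanishes. Since $\partial_M\Phi$ has rank $n$, the scalar equations hold as well.

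For large $\rho$ we have $\gamma\to1$ and $\sigma\propto e^{-c\rho}$, with $c=2/\sqrt{1+\alpha}$. The four-dimensional Planck mass is finite,
\begin{equation}\label{planck}
M_P^2={\rm Vol}(S^{n-1})\,M_D^{n+2}R_0^n\int_0^1dt\;t^{n-1}\sqrt{1+\alpha t^2}~.
\end{equation}
To see that the geometry is regular, put $\zeta=\cos\chi$ and rewrite (\ref{metric}) as
\begin{equation}
ds^2=\Big[\zeta^2\eta_{\mu\nu}dx^\mu dx^\nu+(1+\alpha)\frac{d\zeta^2}{\zeta^2}\Big]
+\Big[d\chi^2+\sin^2\!\chi\,d\Omega^2_{n-1}\Big]~.
\end{equation}
This is the induced metric on the hypersurface $\zeta=\cos\chi$ in $AdS_5\times S^n$. Both $\zeta$ and $\cos\chi$ are linear embedding coordinates, hence globally analytic. On the hypersurface the gradient of their difference has squared norm $\zeta^2/(1+\alpha)+1-\zeta^2>0$. The metric is therefore analytic at the core $\chi=0$, and it continues analytically through the horizon $\chi=\pi/2$.

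\section{Regular solutions}

\subsection{Global defect}

The simplest case is $\alpha=Q=0$. The unit vector
\begin{equation}
\Phi=(\phi^0,\phi^a)=(\cos\chi,\ \sin\chi\,\hat\phi^a)\in S^n
\end{equation}
then has the Lagrangian of the round sigma model with a mass term,
\begin{equation}
{\cal L}=-\frac{n+2}2\Big[(\partial\Phi)^2+(n+4)(\phi^0)^2-4\Big]~.
\end{equation}
In the coordinates $y^a=\tan\chi\,\hat\phi^a$ the solution is
\begin{equation}
ds^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu+dy^ady^a}{1+y^2}~,\qquad \Phi=\frac{(1,y^a)}{\sqrt{1+y^2}}~.
\end{equation}
For $n=1$ this is the domain wall of Gremm \cite{gremm}. Conformally flat branes with $n>1$ were considered in Ref.~\cite{cehs}, where it was shown that a single scalar cannot produce them. The cosmological constant here is negative.

\subsection{Magnetic hedgehog}

Keep the target $S^n$, let $Q$ be a constant, and set
\begin{equation}\label{F}
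F=\frac{Q}{(n-1)!}\,\epsilon_{a_1\dots a_n}\phi^{a_1}d\phi^{a_2}\wedge\dots\wedge d\phi^{a_n}
=Q\sin^n\!\chi\;\varpi~,\qquad Z_F=w^2~.
\end{equation}
Far from the core this is the monopole field of Ref.~\cite{grs}. For $n=3$ the term $|F|^2$ is a four-derivative term of Skyrme type. We impose
\begin{equation}\label{range}
0\leq Q^2\leq\alpha~,
\end{equation}
which includes the case of Section 3.1. Then $Z_\chi$ and $Z_\theta$ are positive analytic functions of $s$ that agree at $s=0$. They define an analytic Riemannian metric on $S^n$, so the action is regular on the whole target.

The potential (\ref{couplings}) can be rearranged as
\begin{equation}\label{lambda}
V=\Lambda+\frac{\ell^2}2\Big[(n+2)(n-1+w^2)-2\Lambda\Big]~,\qquad
\Lambda=\frac{(n-2)Q^2-4(n+2)}{2(1+\alpha)}~.
\end{equation}
By (\ref{range}) we have $2\Lambda<n-2$, so the square bracket is positive. The vacuum manifold is thus the equator $\phi^0=0$, and the bulk cosmological constant, defined as the absolute minimum of the potential, is $\Lambda_D=\Lambda M_D^{n+2}/R_0^2$.

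We see that $\Lambda_D$ is positive, zero or negative according as $Q^2$ is greater than, equal to or less than $4(n+2)/(n-2)$. In each case we may take any $\alpha\geq Q^2$, and then adjust the magnitude of $\Lambda_D$ with $R_0$. For example, $n=3$ and $Q^2=\alpha=20$ give $\Lambda_D=0$. This proves the first part of the result stated in the Introduction.

\subsection{Bulk $p$-form field}

The metric (\ref{metric}) also provides cores for throats supported by an independent gauge field alone. For any $\alpha>-1$ take
\begin{equation}
Q^2=Q_*^2-\alpha^2s\,\ell^2~,\qquad Q_*^2=n+2+(n-2)\alpha>4~.
\end{equation}
Then
\begin{equation}
Z_\chi=w^2(Q_*^2+\alpha)~,\qquad Z_\theta=\ell^2\big[Q_*^2+\alpha w^2(1+\alpha s^2)\big]~.
\end{equation}
Both $Q^2$ and the square bracket are positive. For $\alpha\geq0$ this follows from $\alpha sw^2<1$, and for $\alpha<0$ from $\ell^2\leq1$ and $w^2(1+\alpha s^2)\leq2$. The ratio $Z_\theta/(Z_\chi\cos^2\chi)$ equals one at $s=0$ and at $s=1$. The target is now a smooth $n$-sphere with polar angle $2\chi$, and the core is a texture that covers it once.

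Choose $m(\chi)$ smooth, positive for $\chi>0$, equal to $\sin^n\chi$ near $\chi=0$ and constant near $\chi=\pi/2$. Then $Z_F=w^2Q^2s^n/m^2$ is smooth and positive, and $dm\wedge\varpi$ is the pull-back of a smooth $n$-form on the target. Let $F$ be an independent field strength with Bianchi identity $dF=dm\wedge\varpi$, so that the texture is its magnetic source. By Section 2 all field equations hold.

The scalar gradients vanish in the throat, where $2V\to2\Lambda=(n-2)^2-16/(1+\alpha)$. With dimensions restored this is the relation
\begin{equation}
c^2=-\frac{\Lambda_D}{2M_D^{n+2}}+\frac{(n-2)^2}{4\gamma}
\end{equation}
of Ref.~\cite{grs}. Since $c^2\gamma=4/(1+\alpha)$ takes all positive values, each magnetic solution of that paper with $n\geq3$ is the throat of an exact smooth solution. Some of these throats are unstable \cite{bdm,bd}, and we make no stability claim for this family.

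\subsection{Corrections to Newton's law}

Only the spherically symmetric spin-2 modes couple to a source at the center. In terms of $dz=d\rho/\sqrt\sigma$ they obey a Schr\"odinger equation with potential $\Psi_0^{-1}\partial_z^2\Psi_0$, where $\Psi_0^2=\cos^3\!\chi\,\sin^{n-1}\!\chi$ \cite{cehs}. The zero mode $\Psi_0$ is normalizable by (\ref{planck}). At large $z$ we have $\cos\chi\simeq\sqrt{1+\alpha}/z$, and the potential approaches $15/(4z^2)$, as in Ref.~\cite{rs}. The analysis of Ref.~\cite{cehs} then gives a spin-2 correction of relative order $1/r^2$ at large separation $r$.

\section{Spinor identity}

From now on we consider the theories (\ref{couplings}), (\ref{F}), (\ref{range}), and set $M_D=1$. In Sections 4.1 and 4.2 the fields are arbitrary and no field equation is assumed.

\subsection{Modified connection}

Let $\Sigma$ be a spin manifold of dimension $n+3$ carrying a metric $h$, an extrinsic curvature $K$, scalars $\Phi$ and their normal derivative $\Pi$. We use an orthonormal frame, with $0$ the normal direction and $i,j$ tangent to $\Sigma$. The Dirac matrices obey $\{\Gamma^M,\Gamma^N\}=2\eta^{MN}$, with $\Gamma^i$ hermitian and $\Gamma^0$ antihermitian, and $\Gamma(\theta)=\Gamma^M\theta_M$. Spinors carry an additional index, acted on by hermitian matrices $\tau_0,\dots,\tau_n$ that square to one, anticommute with each other and commute with the $\Gamma^M$. The vector
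\begin{equation}
\xi^N=-\psi^\dagger\Gamma^0\Gamma^N\psi
\end{equation}
is causal, with $\xi^0=|\psi|^2$.

With $\nu=\hat\phi^a\tau_a$, introduce a unitary connection and a matrix superpotential,
\begin{equation}
{\cal A}=\tfrac12(1-w)\,\nu\,d\nu~,\qquad W=w\,\phi^a\tau_a~.
\end{equation}
Both are smooth on $S^n$, because $(1-w)/s$ is. Let $\Omega=d{\cal A}+{\cal A}\wedge{\cal A}$ and
\begin{equation}
D_i=\nabla_i+{\cal A}_i~,\qquad \hat D_i=D_i+\tfrac12\Gamma_iW~,\qquad {\cal D}=\Gamma^i\hat D_i~,
\end{equation}
where $\nabla_i$ is the spacetime spin connection determined by $h$ and $K$. The operator $\Gamma^iD_i$ is formally skew-adjoint. Witten's identity \cite{witten,pt}, with the usual term for a twisting connection, is
\begin{equation}\label{witten}
-\dv\re\big(\psi^\dagger\Gamma^{ij}D_j\psi\big)=|D\psi|^2-|\Gamma^iD_i\psi|^2
+\tfrac12G_{0N}\xi^N-\tfrac12\psi^\dagger\Gamma^{ij}\Omega_{ij}\psi~,
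\end{equation}
where $G_{MN}$ is the Einstein tensor. We also have $\Gamma^{ij}\Gamma_j=(n+2)\Gamma^i$ and
\begin{align*}
\dv(\psi^\dagger\Gamma^iW\psi)&=2\re\,(W\psi)^\dagger\Gamma^iD_i\psi+\psi^\dagger\Gamma^i(D_iW)\psi~,\\
|\hat D\psi|^2-|{\cal D}\psi|^2&=|D\psi|^2-|\Gamma^iD_i\psi|^2
-(n+2)\Big[\re\,(W\psi)^\dagger\Gamma^iD_i\psi+\tfrac{n+3}4|W\psi|^2\Big]~.
\end{align*}
Hence the current $J^i=-\re(\psi^\dagger\Gamma^{ij}\hat D_j\psi)$ satisfies
\begin{equation}\label{identity}
\dv J=|\hat D\psi|^2-|{\cal D}\psi|^2+{\cal R}(\psi)~,\qquad
{\cal R}=\tfrac14{\cal P}+\tfrac12{\cal C}_N\xi^N~.
\end{equation}
Here ${\cal C}_N=G_{0N}-T_{0N}$ are the constraints, $T_{MN}$ is the stress tensor of (\ref{action}) including $V$, and
\begin{equation}\label{P}
{\cal P}=2T_{0N}\xi^N+(n+2)(n+3)|W\psi|^2-2(n+2)\psi^\dagger\Gamma^i(D_iW)\psi
-2\psi^\dagger\Gamma^{ij}\Omega_{ij}\psi~.
\end{equation}

\subsection{Positivity of the matter term}

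We now show that ${\cal P}\geq0$. At a point with $s\neq0$, rotate the index $a$ into $(r,A)$, where $r$ is the direction of $\hat\phi$ and $A=1,\dots,n-1$. Let $\theta^r=d\chi$, let $\theta^A$ be the components of $\sin\chi\,d\hat\phi$, and put $\ell_r=\ell$, $\ell_A=1$. The $\theta^a$ are spacetime covectors, whose normal components are given by $\Pi$. From $\nu\,d\nu=-d\nu\,\nu$ one finds
\[
D\nu=w\,d\nu~,\qquad \Omega=-\tfrac12dw\wedge\nu\,d\nu+\tfrac14(1-w^2)\,d\nu\wedge d\nu~.
\]
Since $dw=-\alpha w^2\ell\sin\chi\,d\chi$ and $1-w^2=\alpha w^2s$, it follows that
\begin{equation}\label{DW}
DW=w^2\sum_a\ell_a\theta^a\tau_a~,\qquad
\Omega=\frac{\alpha w^2}2\sum_{a<b}\ell_a\ell_b\;\theta^a\wedge\theta^b\;\tau_a\tau_b~.
\end{equation}
Define $X_a=\Gamma(\theta^a)\tau_a$, with no sum on $a$. The Clifford relations give
\begin{align}
|X_a\psi|^2&=\big[(\theta_0^a)^2+\theta^a_i\theta^a_i\big]\xi^0+2\theta^a_0\theta^a_i\xi^i~,\label{X1}\\
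\re\,\psi^\dagger X_a\psi&=\theta^a_i\,\psi^\dagger\Gamma^i\tau_a\psi~,\label{X2}\\
\re\,(X_a\psi)^\dagger X_b\psi&=\theta^a_i\theta^b_j\,\psi^\dagger\Gamma^{ij}\tau_a\tau_b\psi\qquad(a\neq b)~.\label{X3}
\end{align}
Write $F=Q\sin\chi\,f$ with $f=\theta^1\wedge\dots\wedge\theta^{n-1}$, and let $t_{MN}$ be the stress tensor of the Lagrangian $-\frac12|f|^2$. By (\ref{X1}),
\[
2T_{0N}\xi^N=Z_\chi|X_r\psi|^2+Z_\theta\sum_A|X_A\psi|^2+2V|\psi|^2+2w^2Q^2s\,t_{0N}\xi^N~.
\]
Insert this in (\ref{P}), together with (\ref{couplings}), (\ref{DW}) and $W^2=w^2s$. By (\ref{X2}) and (\ref{X3}) the last two terms of (\ref{P}) are exactly the cross terms needed to complete the squares, and we obtain
\begin{equation}\label{squares}
\frac{\cal P}{w^2}=(n+2)\sum_a|(X_a-\ell_a)\psi|^2+\alpha\sum_A|(X_r-\ell X_A)\psi|^2
+(\alpha-Q^2s)\,Y+Q^2s\,{\cal K}~,
\end{equation}
where
\begin{equation}
Y=\sum_{A<B}|(X_A-X_B)\psi|^2~,\qquad
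{\cal K}=Y-\sum_A|X_A\psi|^2+(n-2)|\psi|^2+2t_{0N}\xi^N~.
\end{equation}
The first three terms of (\ref{squares}) are non-negative by (\ref{range}). It remains to bound ${\cal K}$.

Normalize $|\psi|=1$, so that $\xi=(1,v)$ with $|v|\leq1$. Because $Y=(n-1)\sum|X_A\psi|^2-|\sum X_A\psi|^2$, the quantity ${\cal K}$ is invariant under rotations of the index $A$. We may thus assume that the matrix
\[
B_{AB}=\re\,\big(\Gamma(\theta^A)\psi\big)^\dagger\,\Gamma(\theta^B)\psi
=\theta^A(\xi)\,\theta^B(\xi)+(\delta^{ij}-v^iv^j)\,\theta^A_i\theta^B_j
\]
is diagonal. Its entries are $\lambda_A^2$, with $\lambda_A=|X_A\psi|$. The triangle inequality gives $Y\geq\sum_{A<B}(\lambda_A-\lambda_B)^2$. Kober's inequality \cite{kober} states that any $q\geq2$ non-negative numbers obey
\[
\sum_{A<B}(\lambda_A-\lambda_B)^2\geq\sum_A\lambda_A^2-q\Big(\prod_A\lambda_A^2\Big)^{1/q}~.
\]
With $q=n-1$ and $q\,x^{1/q}\leq x+q-1$ we get
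\begin{equation}
{\cal K}\geq 2t_{0N}\xi^N-\det B~.
\end{equation}
Now split $f=e^0\wedge f_e+f_m$ into its electric and magnetic parts. Choose the spatial frame with $e_1$ along $v$, and apply the Cauchy--Binet formula to the vectors $\xi,\ \sqrt{1-v^2}\,e_1,\ e_2,\dots,e_{n+3}$. The minors containing $\xi$ contribute at most $|f_e+\iota_vf_m|^2$, and the others contribute $|f_m|^2-|\iota_vf_m|^2$. Therefore
\[
\det B\leq|f_e|^2+|f_m|^2+2\langle f_e,\iota_vf_m\rangle=2t_{0N}\xi^N~,
\]
and ${\cal K}\geq0$. We have proved that for all field configurations
\begin{equation}\label{bound}
{\cal P}\geq(n+2)\,w^2\sum_a|(X_a-\ell_a)\psi|^2~.
\end{equation}
At $s=0$ this holds by continuity, for any choice of the direction $\hat\phi$.

\subsection{Killing spinors}

Let $u=1/\cos\chi$. For the hedgehog, the metric $\tilde g=u^2g$ is the product of Minkowski space with a space ${\cal N}\simeq\mathbb R^n$ whose metric is $dz^2+b^2d\Omega^2_{n-1}$, where $b=\tan\chi$ and $db/dz=w$. The orthonormal coframe $\tilde e^a=\hat\phi^adz+b\,d\hat\phi^a$ has connection forms
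\[
\omega^{ab}=(1-w)(\hat\phi^ad\hat\phi^b-\hat\phi^bd\hat\phi^a)~,
\]
so ${\cal A}=\frac14\omega^{ab}\tau_a\tau_b$ is the spin connection of ${\cal N}$.

For any fields with $\chi<\pi/2$ we have
\begin{equation}\label{Wid}
W=\Gamma(d\ln u)-\tan\chi\;\tau_r(X_r-\ell)~.
\end{equation}
The spin connection of $u^2g$ is $\tilde\nabla_i=\nabla_i+\frac12\Gamma_i{}^N\partial_N\ln u$. Consequently
\begin{equation}\label{conf}
\hat D_i\psi=u^{-1/2}(\tilde\nabla_i+{\cal A}_i)(u^{1/2}\psi)\qquad\text{if}\quad(X_r-\ell)\psi=0~.
\end{equation}

Let ${\cal S}$ be the space of constant spinors with $\Gamma_a\epsilon=\tau_a\epsilon$ for all $n$ transverse directions. It is nonzero, since the $\Gamma_a\tau_a$ are commuting involutions whose nontrivial products are traceless. On ${\cal S}$ we have $\Gamma_a\Gamma_b\epsilon=\tau_b\tau_a\epsilon$, so ${\cal A}$ cancels the spin connection. On the hedgehog $X_a=\ell_a\Gamma_a\tau_a$, and therefore the spinors
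\begin{equation}
\psi_0=u^{-1/2}\epsilon~,\qquad\epsilon\in{\cal S}~,
\end{equation}
satisfy $\hat D\psi_0=0$ and ${\cal P}(\psi_0)=0$.

The transverse components $\xi^a$ of $\epsilon$ vanish, since they are real while $\epsilon^\dagger\Gamma^0\tau_a\epsilon$ is imaginary. The matrices $\Gamma^\mu\tau_0$ preserve ${\cal S}$ and act on it as four-dimensional Dirac matrices. It follows that the vectors $\xi$ span the four brane directions. It also follows that the unit eigenvectors of $\Gamma^0\tau_0$ give a basis of ${\cal S}$ with $\xi=(1,0,\dots,0)$. We call these spinors static.

\section{Stability}

\subsection{Energy and asymptotic conditions}

Bars will denote the $t=0$ slice of the hedgehog, which is $\mathbb R^{n+3}$ with coordinates $(x,y)$. Consider smooth data $(h,K,\Phi,\Pi)$ on a connected spin manifold $\Sigma$ without boundary, with
\begin{equation}\label{dec}
{\cal C}_0\geq({\cal C}_i{\cal C}_i)^{1/2}~.
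\end{equation}
This covers the constraints ${\cal C}_N=0$ of (\ref{action}), and it allows additional matter that obeys the dominant energy condition. By (\ref{bound}) and (\ref{dec}), ${\cal R}\geq0$.

We assume that the complement of a compact set in $\Sigma$ is identified with the exterior of a ball in $\mathbb R^{n+3}$. In this asymptotic region the scalars serve as transverse coordinates, $\Phi=\bar\Phi$, and $C^{-1}\bar h\leq h\leq C\bar h$. Put $\delta h=\bar h^{-1}h-1$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For some $\beta>1/2$ we require
\begin{equation}\label{falloff}
|\delta h|\leq C\langle x\rangle^{-\beta}~,\qquad
\Delta\equiv|\delta h_\perp|+|\tilde\nabla\delta h|+|K|+|\Pi|\leq C\,u\,\langle x\rangle^{-\beta-1}~.
\end{equation}
Here $\delta h_\perp$ denotes the components with at least one transverse index, $\tilde\nabla$ is the connection of the product metric $u^2\bar h$, and norms are taken with $\bar h$. These conditions allow a $1/|x|$ Newtonian tail along the brane, and they require no decay down the throat.

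The energy is the usual Hamiltonian surface term \cite{ad} for the lapse $\sqrt\sigma=1/u$,
\begin{gather}
E=\lim_{L\to\infty}E_L~,\qquad E_L=-\frac12\int{\cal U}^i\,\partial_i\zeta_L\;d\bar v~,\\
{\cal U}^i=\sqrt\sigma\,\big(\bar\nabla_j\delta h^{ij}-\bar\nabla^i\tr\delta h\big)
-\delta h^{ij}\partial_j\sqrt\sigma+\tr\delta h\;\partial^i\sqrt\sigma~.\nonumber
\end{gather}
The surface has been smeared with a cutoff $\zeta_L$. This is a fixed decreasing function of $(u^2+|x|^2)^{1/2}/L$, equal to one below $1$ and to zero above $2$. Because the background is a static solution, $\frac12\bar\nabla_i{\cal U}^i=\sqrt\sigma\,{\cal C}_0^{(1)}$, where the superscript denotes linearization at fixed $\Phi$.

As an example, replace the flat brane slice in (\ref{metric}) by any asymptotically flat four-dimensional data on $\mathbb R^3$ obeying the dominant energy condition. The result satisfies (\ref{dec}) and (\ref{falloff}), and $E$ is its ADM energy with $8\pi G_N=M_P^{-2}$.

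We will prove that {\it for all data satisfying the assumptions of this subsection the limit $E$ exists in $[0,\infty]$, and $E=0$ only for a spacelike slice of the hedgehog.}

\subsection{Positivity of the energy}

We first relate $E$ to the current $J$. The asymptotic region is simply connected, so its spin structure is unique. Take a static $\psi_0$, transfer it to the metric $h$ using the frame $(1+\delta h)^{-1/2}\bar e_i$, and extend it smoothly to $\Sigma$. The spin connections of $u^2h$ and $u^2\bar h$ differ by $O(|\tilde\nabla\delta h|)$. The bounded transverse covector $d\ln u$ has frame components that change by $O(|\delta h_\perp|)$. Thus $u^{1/2}\hat D\psi_0$ is linear in $(\delta h_\perp,\tilde\nabla\delta h,K)$, with coefficients that are uniformly smooth functions of $\delta h$. This gives
\[
|\hat D\psi_0|^2\leq C\,\frac{\Delta^2}u~,\qquad
\Big|\frac{dv}{d\bar v}\,J-J^{(1)}\Big|\leq C\,\frac{|\delta h|\,\Delta}u~.
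\]
Now $|d\zeta_L|\leq Cu/\langle x\rangle$, and
\[
\int u\,\langle x\rangle^{-2\beta-2}\,d\bar v=M_P^2\int\langle x\rangle^{-2\beta-2}\,d^3x<\infty~.
\]
Hence $\hat D\psi_0\in L^2$, and $J$ can be replaced by $J^{(1)}$ in the flux as $L\to\infty$.

Next linearize (\ref{identity}) about the hedgehog, extending $\delta h$ and $K$ arbitrarily to the inside of the ball. The terms $|\hat D\psi_0|^2$, $|{\cal D}\psi_0|^2$ and ${\cal P}$ are non-negative and vanish on the background, so they have no linear part. This leaves $\bar\nabla_iJ^{(1)i}=\frac12\sqrt\sigma\,{\cal C}_0^{(1)}=\frac14\bar\nabla_i{\cal U}^i$, and so the flux of $J^{(1)}$ is $E_L/2$. Integrating the full identity (\ref{identity}) against $\zeta_L$ we conclude that
\begin{equation}\label{energy}
\frac E2=\int_\Sigma\Big(|\hat D\psi|^2-|{\cal D}\psi|^2+{\cal R}(\psi)\Big)~,\qquad\psi=\psi_0+\kappa~,
\end{equation}
for every smooth $\kappa$ of compact support. The limit exists in $(-\infty,\infty]$ by monotone convergence, and we may suppose that it is finite.

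To remove the negative term we need a coercive estimate. For compactly supported $\kappa$, (\ref{identity}) gives
\begin{equation}
\|{\cal D}\kappa\|_{L^2}^2=\int_\Sigma\big(|\hat D\kappa|^2+{\cal R}(\kappa)\big)~.
\end{equation}
Consider the tube ${\cal T}=\{\chi\leq\pi/4,\ |x|\geq L_0\}$, and let $e_1$ be the unit vector along $\partial/\partial|x|$, so that $e_1(\chi)=0$. Then
\[
e_1|\kappa|^2=2\re\,\kappa^\dagger\hat D_1\kappa-\kappa^\dagger\Gamma_1W\kappa+O(|K||\kappa|^2)~.
\]
Substitute (\ref{Wid}) for $W$. Since $e_1(\chi)=0$, we have $\re\,\kappa^\dagger\Gamma_1\Gamma(d\ln u)\kappa=O(|\Pi||\kappa|^2)$. The other term of (\ref{Wid}) is controlled by (\ref{bound}). Therefore
\[
\big|\partial_{|x|}|\kappa|\big|\leq C\Big(|\hat D\kappa|+{\cal R}(\kappa)^{1/2}+|x|^{-\beta-1}|\kappa|\Big)
\qquad\text{on }{\cal T}~.
\]
On each radial line apply Hardy's inequality, $\int_{L_0}^\infty p^2\,dt\leq4\int_{L_0}^\infty t^2p'^2\,dt$, valid when $p$ vanishes at large $t$. For large $L_0$ the last term above is absorbed in the left side, and we find
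\begin{equation}\label{hardy}
\int_{\cal T}\frac{|\kappa|^2}{|x|^2}\leq C\,\|{\cal D}\kappa\|^2_{L^2}~.
\end{equation}
A $\hat D$-parallel spinor that vanishes somewhere vanishes everywhere. By Rellich compactness, $\|{\cal D}\kappa\|_{L^2}$ then controls the $H^1$ norm of $\kappa$ on every compact set.

These estimates also hold after $\tau_a\to-\tau_a$. This replacement fixes ${\cal A}$, reverses $W$, and turns ${\cal D}$ into $-{\cal D}^\dagger$. Suppose that $\kappa\in L^2$ is orthogonal to ${\cal D}C_c^\infty$. Then $\kappa$ is smooth and ${\cal D}^\dagger\kappa=0$. As $\Sigma$ is complete, there are exhausting cutoffs $\zeta_j$ with $\sup|d\zeta_j|\to0$, and so $\|{\cal D}^\dagger(\zeta_j\kappa)\|_{L^2}\to0$. The local estimate forces $\kappa=0$. Thus ${\cal D}C_c^\infty$ is dense in $L^2$.

Choose $\kappa_j\in C_c^\infty$ with ${\cal D}\kappa_j\to-{\cal D}\psi_0$ in $L^2$. The spinors $\psi_0+\kappa_j$ converge locally in $H^1$ to a solution $\psi$ of ${\cal D}\psi=0$, which is smooth. By (\ref{energy}) and Fatou's lemma,
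\begin{equation}\label{positive}
E\geq2\int_\Sigma\Big(|\hat D\psi|^2+{\cal R}(\psi)\Big)\geq0~.
\end{equation}

\subsection{States of zero energy}

Suppose that $E=0$. By (\ref{positive}) and (\ref{bound}), each static basis spinor gives a solution of
\begin{equation}\label{bps}
\hat D\psi=0~,\qquad(X_a-\ell_a)\psi=0~.
\end{equation}
Extend the map $\epsilon\mapsto\psi$ linearly to ${\cal S}$. It is injective, because the integral in (\ref{hardy}) is finite for $\psi-\psi_0$ and infinite for every $\psi_0\neq0$. Being parallel, these solutions span a space of dimension $\dim{\cal S}$ at each point.

Let $O$ be the component of $\{\chi<\pi/2\}$ that contains the asymptotic region. On $O$ we regard $\Phi$ as a map to ${\cal N}$, use the metric $\tilde g=u^2g$, and let $\vartheta^a$ be the spacetime pull-back of $\tilde e^a$. By (\ref{conf}), the conditions (\ref{bps}) for $\tilde\psi=u^{1/2}\psi$ become
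\begin{equation}\label{bps2}
(\tilde\nabla_i+{\cal A}_i)\tilde\psi=0~,\qquad\tilde\Gamma(\vartheta^a)\tilde\psi=\tau_a\tilde\psi~.
\end{equation}
Anticommuting the algebraic conditions shows that the $\vartheta^a$ are orthonormal. At each point their solution space is then a Lorentz transform of ${\cal S}$, and our spinors fill it.

Differentiating the algebraic conditions gives $\tilde\Gamma(\tilde\nabla_i\vartheta^a+\omega_i^{ab}\vartheta^b)\tilde\psi=0$. Some of the spinors have timelike $\xi$, and by (\ref{X1}) no nonzero real covector annihilates such a spinor. Hence $\tilde\nabla_i\vartheta^a=-\omega^{ab}_i\vartheta^b$. Furthermore the vectors $\xi$ of the $\tilde\psi$ are parallel, and by Section 4.3 they span the four directions orthogonal to the $\vartheta^a$. These directions thus have a parallel orthonormal coframe $\vartheta^\mu$.

The restrictions of the $\vartheta^\mu$ to $O$ are closed, so they equal $dx^\mu$ on the universal cover $\tilde O$. The map $(x^\mu,\Phi):\tilde O\to\mathbb R^{1,3}\times{\cal N}$ matches the full coframe and its connection. It is therefore a spacelike immersion into the hedgehog that induces $(h,K,\Phi,\Pi)$.

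It remains to show that $\tilde O=\Sigma$. Any boundary points of $O$ lie in a compact set, where $\cos\chi$ is bounded by a multiple of the distance to the boundary. So $u^2h$ is complete on $O$. The projection $\tilde O\to\mathbb R^3\times{\cal N}$ is a local diffeomorphism that does not decrease lengths, and is hence a covering. Thus $\tilde O\simeq\mathbb R^{n+3}$, and its image is an entire graph.

The exterior of a large sphere in $\Sigma$ lifts to a closed non-compact region of $\tilde O$ bounded by a sphere. By the Jordan--Brouwer theorem the rest of $\tilde O$ has compact closure, and so it cannot contain a second lift. It follows that $\tilde O=O$ and that $O$ is closed in $\Sigma$. Since $\Sigma$ is connected, $O=\Sigma$. This completes the proof.

A vacuum bubble or a bubble of nothing \cite{decay} would, at nucleation, provide zero-energy data that are not a slice of the hedgehog. There is therefore no such decay within the class of Section 5.1.

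\subsection{Small fluctuations}

Finally consider a compactly supported perturbation of all the data, including $\Phi$, with amplitude $\varepsilon$ and obeying the linearized constraints. Then ${\cal C}_N=\varepsilon^2{\cal C}_N^{(2)}+\dots$, and the quadratic Hamiltonian is $H_2=-\int\sqrt\sigma\,{\cal C}_0^{(2)}d\bar v$. Integrate (\ref{identity}) with $\psi=\psi_0+\varepsilon\kappa$ and $\kappa\in C_c^\infty$. There is no surface term, and at order $\varepsilon^2$ we obtain
\begin{equation}
\tfrac12H_2\geq-\big\|\bar{\cal D}\kappa+{\cal D}^{(1)}\psi_0\big\|^2_{L^2}~.
\end{equation}
The right side can be made arbitrarily small by the density shown in Section 5.2. Hence $H_2\geq0$, which is the canonical energy criterion for linear stability \cite{hw}. It holds for scalar, vector and tensor perturbations of every angular momentum.

\section{Conclusion}

The single metric (\ref{metric}) describes a regular 3-brane that localizes gravity for any $n\geq3$. With the couplings (\ref{couplings}), the magnetic field (\ref{F}) and $Q^2\leq\alpha$, it is the unique state of lowest energy with its asymptotics. This range contains positive, zero and negative bulk cosmological constants in every dimension, including those in which the pure flux throat with $\Lambda_D>0$ is always unstable.

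Our result has definite limits. The couplings are tuned as functions of the field, and we have not derived them from a supergravity theory. The stability proved is energetic and classical, and does not describe how a perturbation disperses at late times. For an independent $p$-form field we have constructed the cores but have not decided their stability. It would be interesting to settle this for $n=3,4$ and for $\Lambda_D\leq0$, where the throat itself has no unstable mode.

\end{document}
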